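\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,fullpage,amsfonts,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
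\title{On the minimal volume of half-dimensional amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the amoeba of a real three-dimensional linear space in general position in $(\C^*)^6$ has volume at least $\pi^6/8$, with equality only for symmetric cubes of real lines. This gives the minimum asked for by Mikhalkin in the case of real $3$-planes. It also shows that the Nisse--Passare formula $\pi^{2n}/2^n$ for the volume of the amoeba of a generic real $n$-plane fails for every $n\ge3$. The lower bound extends, in a sharp form, to all real multiHarnack threefolds, and a weaker bound holds for multiHarnack varieties of any dimension. The proofs rest on a one-parameter refinement of the intersection number of an amoeba with its translate.
\end{abstract}

{\it MSC-2020}: 14T20, 14P25, 32A60

\section*{Introduction}
The amoeba $\A(V)\subset\R^{2n}$ of an $n$-dimensional algebraic variety $V\subset(\C^*)^{2n}$ has finite volume \cite{MN}. For curves, the sharp upper bound is due to M. Passare and H. Rullg{\aa}rd \cite{PR}, and it is attained exactly by the translates of simple Harnack curves \cite{MR}. G. Mikhalkin \cite{Mi} extended the bound to all dimensions. He showed that the volume of $\A(V)$, counted with the number of preimages, is at most $\pi^{2n}\alpha(V)$, where $\alpha(V)$ is the intersection number of $V$ with its complex conjugate. The varieties for which equality holds are called multiHarnack, and they include the generic linear spaces. For such a space, Mikhalkin's results give
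\begin{equation}\binom{2n}{n}^{-1}\pi^{2n}\le\Vol\A(V)\le\frac{\pi^{2n}}{2}\ ,\label{e0}\end{equation}
and he asked for the actual extreme values \cite[Problem 3.1]{Mi}.

For a generic {\it real} $n$-plane, M. Nisse and M. Passare stated that the volume equals $\pi^{2n}/2^n$ \cite[Theorem 1.2(ii)]{NP}. They derived this from the claim that the amoeba is covered exactly $2^n$ times. Recently Nisse \cite{Ni} confirmed the claim for symmetric powers of real lines, which settles the case $n\le2$, and disproved it for all other real planes in general position. Since both smaller and larger fibers occur, this left the volume formula itself undecided for $n\ge3$.

Here we show that the formula fails for every $n\ge3$ (Corollary \ref{c3}), and that for $n=3$ it gives the exact minimum. Namely, each real multiHarnack threefold satisfies $\Vol\A(V)\ge\pi^6\alpha(V)/8$ (Theorem \ref{t2}), and a real $3$-plane in general position attains this bound if and only if it is a symmetric cube (Theorem \ref{t3}). In arbitrary dimension we prove that a multiHarnack variety satisfies $\Vol\A(V)\ge2^{1-2n}\pi^{2n}\alpha(V)$ (Corollary \ref{c2}). So its volume is determined by $\alpha(V)$ up to a factor depending only on $n$.

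The method is to bound the mean square of the number of preimages, rather than its maximum. To each pair of sheets of $V$ over $\R^{2n}$ we assign a Laurent polynomial in a parameter $y$. The total weight of the overlap of the amoeba with its generic translate depends neither on the translation nor on $y$ (Theorem \ref{t1}). At $y=1$ this recovers Mikhalkin's inequality. The weights remain nonnegative on the whole unit circle, and our sharp estimate comes from $y=\sqrt{-1}$. The model for this argument is the comparison, for plane curves, of the total Monge--Amp\`ere mass with its density in \cite{PR}.

We do not solve Mikhalkin's problem in full. For non-real $3$-planes we only improve the lower bound in (\ref{e0}) from $\pi^6/20$ to $\pi^6/(8+4\sqrt3)$ (Proposition \ref{p1}). We determine neither the minimum for $n\ge4$ nor the maximum.

\section{Half-dimensional varieties and their amoebas}
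In this section we fix notation and collect the facts needed later (see \cite{BCR,MS,Mi} for background).

\smallskip

{\bf(1)} Put $\T=(\C^*)^{2n}$ and $S=(\R/2\pi\Z)^{2n}$. Writing $z_j=e^{x_j+i\theta_j}$, we obtain the maps $\Log z=x$ and $\Arg z=\theta$, which identify $\T$ with $\R^{2n}\times S$. Products and quotients of vectors are taken coordinatewise.

Throughout, $V\subset\T$ is a closed irreducible subvariety of dimension $n$, and $\A(V)=\Log V$. At a smooth point $z$, let $\Lambda_z\subset\C^{2n}$ be the tangent space of $V$ in the coordinates $x+i\theta$. We call $z$ {\it regular} if $\Log|_V$ is a local diffeomorphism at $z$, that is, if $\Lambda_z\cap\overline\Lambda_z=0$. Near a regular point, $V$ is the graph of a function $\theta(x)$, and we write
\begin{equation}d\theta=-J_z\,dx,\qquad\Lambda_z=\{v-iJ_zv\ :\ v\in\R^{2n}\}\ .\label{e1}\end{equation}
Then $J_z^2=-1$, and $J_z$ is the complex structure of $V$ transferred to $\R^{2n}$ by $\Log$.

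We call $V$ {\it nondegenerate} if the set $V^\circ$ of regular points is nonempty. In this case $V\setminus V^\circ$ is a semialgebraic set of dimension $<2n$. Put
$$V(x)=V^\circ\cap\Log^{-1}(x),\qquad N(x)=|V(x)|\ .$$
The function $N$ is bounded, and it is positive almost everywhere on $\A(V)$. The Cauchy--Schwarz inequality gives
\begin{equation}\left(\int N\,dx\right)^2\le\Vol\A(V)\cdot\int N^2\,dx\ .\label{e2}\end{equation}

\smallskip

{\bf(2)} Let $\overline V$ be the complex conjugate of $V$. We say that $V$ is {\it real} if $V=\overline V$. Denote by $\alpha(V)$ the number of points of $V\cap c\overline V$ for generic $c\in\T$, that is, the degree of the map
$$V\times\overline V\to\T,\qquad(z,w)\mapsto z/w\ .$$
The differential of this map at $(z,\overline z)$ is invertible exactly when $z$ is regular, and the points $(z,\overline z)$ are Zariski dense. Hence $V$ is nondegenerate if and only if $\alpha(V)>0$. Following \cite{Mi}, we call a nondegenerate variety {\it multiHarnack} if
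\begin{equation}\int N\,dx=\pi^{2n}\alpha(V)\ .\label{e3}\end{equation}

Regard $\T$ as the big torus of $\PP^{2n}$. An {\it $n$-plane} is a nonempty variety $V=\PP(L)\cap\T$, where $L\subset\C^{2n+1}$ is a linear subspace of dimension $n+1$. It is {\it in general position} if any $n+1$ of the coordinates $z_0,...,z_{2n}$ are linearly independent on $L$. For $z\in L$ with nonzero coordinates, we have $\Lambda_z=z^{-1}L/\C(1,...,1)$.

\begin{lemma}[cf. \cite{Mi}, Proposition 8]\label{l1}
A nondegenerate $n$-plane is multiHarnack and has $\alpha(V)=1$. An $n$-plane in general position is nondegenerate.
\end{lemma}

{\bf Proof.} The intersections $V\cap c\overline V$ are linear, so $\alpha(V)=1$. For almost every $c$ in the compact torus, this intersection is a single point, which must be fixed by the involution $z\mapsto c\overline z$. Thus, almost every fiber of $2\Arg:V\to S$ is a single point. The Jacobian of this map with respect to $x$ is $\det(2J_z)=4^n$, and (\ref{e3}) follows.

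Now let $V$ be in general position. If $z\in L$ tends to a nonzero vector with $z_1=...=z_n=0$, then $\Lambda_z$ tends to the span of the coordinate vectors $e_1,...,e_n$. Similarly, the tangent spaces of $\overline V$ can approach the span of $e_{n+1},...,e_{2n}$. The two limits are transversal, and hence $\alpha(V)>0$.
\proofend

{\bf(3)} For $w\in\R^{2n}$, the {\it initial degeneration} $\ini_wV\subset\T$ is the common zero set of the parts of lowest $w$-weight of all Laurent polynomials vanishing on $V$. We use the following standard facts \cite[Chapters 2 and 3]{MS}. The set $\Trop V=\{w:\ini_wV\ne\emptyset\}$ is the support of a finite rational fan $\Sigma$ of dimension $n$. This fan can be chosen so that $\ini_wV$ is the same variety $V_\sigma$ for all $w$ in the relative interior of a cone $\sigma\in\Sigma$. The variety $V_\sigma$ has dimension $n$ and is invariant under the subtorus corresponding to $\Span\sigma$. In particular, if $\dim\sigma=n$, it is a finite union of cosets of this subtorus.

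We will apply the curve selection lemma \cite[Proposition 8.1.13]{BCR} in the compactification $(\PP^1)^{2n}\supset\T$. It produces arcs in $V$ of the form
\begin{equation}z(\tau)=\tau^w\big(\zeta+o(1)\big),\qquad\tau\to+0,\quad w\in\Z^{2n},\quad\zeta\in\T\ .\label{e4}\end{equation}
Substituting such an arc into the equations of $V$, we see that $\zeta\in\ini_wV$.

\section{The refined self-intersection of an amoeba}
In this section $n\ge1$ is arbitrary and $V$ is nondegenerate.

\subsection{Refined multiplicity of a pair of sheets}
For a complex structure $J$ on $\R^{2n}$, set $\eps(J)=1$ if it defines the standard orientation, and $\eps(J)=-1$ otherwise. The {\it refined multiplicity} of two complex structures is the Laurent polynomial
\begin{equation}W_y(J,J')=\eps(J)\eps(J')\,y^{-n}\det(yJ+J')\ .\label{e5}\end{equation}

\begin{lemma}\label{l2}
We have $W_y(J,J')=P_{J,J'}(y+y^{-1})$, where $P_{J,J'}(t)$ is a real polynomial of degree $n$ with leading coefficient $\eps(J)\eps(J')$. Moreover,
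\begin{enumerate}
\item[(a)] $P_{J,J}(t)=(t+2)^n$ and $P_{J,-J'}(t)=P_{J,J'}(-t)$;
\item[(b)] $P_{J,J'}(t)\ge0$ for all $t\in[-2,2]$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Put $M=J^{-1}J'$. Since $\det J=\det J'=1$, we have
$$\det(yJ+J')=\det(y+M),\qquad\det M=1,\qquad JMJ^{-1}=M^{-1}\ .$$
Hence $y^{-n}\det(y+M)$ is invariant under $y\mapsto y^{-1}$, which gives the first claim. Statement (a) follows from (\ref{e5}) and the relation $\eps(-J')=(-1)^n\eps(J')$.

We next show that $P=P_{J,J'}$ does not change sign on $[-2,2]$. A root in $(-2,2)$ has the form $-\lambda-\lambda^{-1}$, where $\lambda$ is a non-real eigenvalue of $M$ with $|\lambda|=1$. The order of the root is the dimension of the generalized eigenspace of $\lambda$ in $\C^{2n}$. The antilinear map $j(v)=J\overline v$ satisfies $Mj=jM^{-1}$. Since $\overline\lambda^{\,-1}=\lambda$, it preserves this eigenspace. As $j^2=-1$, the dimension of the eigenspace is even.

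To find the sign, suppose first that $J+J'$ is invertible. The identity $(J+J')J'=J(J+J')$ shows that $J+J'$ is a complex linear isomorphism $(\R^{2n},J')\to(\R^{2n},J)$. Its determinant therefore has sign $\eps(J)\eps(J')$. So $P(2)>0$, and (b) holds.

The general case follows by continuity, because, for fixed $J$, such structures $J'$ are dense. Indeed, the complex structures of a given orientation form a connected real analytic manifold, so it is enough to give one example for each orientation. One is $J'=J$. For the other, split $J$ into $2\times2$ blocks and replace one block $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ with $\left(\begin{smallmatrix}0&2\\-1/2&0\end{smallmatrix}\right)$.
\proofend

For $z,z'\in V^\circ$, we write $P_{z,z'}$ for $P_{J_z,J_{z'}}$, and $\eps(z)$ for $\eps(J_z)$.

\subsection{The invariance theorem}

\begin{theorem}\label{t1}
For almost every $a\in\R^{2n}$, the identity
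\begin{equation}\int_{\R^{2n}}\ \sum_{z\in V(x+a)}\ \sum_{z'\in V(x)}P_{z,z'}(t)\ dx=(2\pi)^{2n}\alpha(V)\label{e6}\end{equation}
holds for all $t$, and the integral converges absolutely.
\end{theorem}

We prove the theorem in Section \ref{s23}. The translation $a=0$ need not be generic, but positivity of the weights yields an inequality there.

\begin{corollary}\label{c1}
For every $t\in[-2,2]$,
\begin{equation}\int_{\R^{2n}}\ \sum_{z,z'\in V(x)}P_{z,z'}(t)\ dx\le(2\pi)^{2n}\alpha(V)\ .\label{e7}\end{equation}
If $V$ is multiHarnack, then $P_{z,z'}(2)=0$ for all $x$ and all distinct $z,z'\in V(x)$.
\end{corollary}

{\bf Proof.} Let $a\to0$ along a sequence for which (\ref{e6}) holds. For small $a$, each point of $V(x)$ deforms into a nearby point of $V(x+a)$. The remaining terms in (\ref{e6}) are nonnegative by Lemma \ref{l2}(b). Thus, (\ref{e7}) follows from Fatou's lemma.

For $t=2$, the terms with $z=z'$ contribute $4^n\int N\,dx$. If $V$ is multiHarnack, this already equals the right-hand side of (\ref{e7}). So the other terms vanish almost everywhere, and hence everywhere by continuity.
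\proofend

\begin{corollary}\label{c2}
We have $\int N^2dx\le2^{2n-1}\pi^{2n}\alpha(V)$. If $V$ is multiHarnack, then
$$\Vol\A(V)\ge\frac{\pi^{2n}}{2^{2n-1}}\,\alpha(V)\ .$$
\end{corollary}

{\bf Proof.} Put $C=(2\pi)^{2n}\alpha(V)$. Split the left-hand side of (\ref{e7}) as $F_+(t)+F_-(t)$ according to the sign of $\eps(z)\eps(z')$. Both summands take values in $[0,C]$ on $[-2,2]$. By interpolation, they are polynomials of degree $\le n$. Their coefficients of $t^n$ are $m_+$ and $-m_-$, where $m_\pm\ge0$ and $m_++m_-=\int N^2dx$.

By Chebyshev's theorem, a monic polynomial of degree $n$ has supremum norm at least $2$ on $[-2,2]$. Applying this to $F_\pm-C/2$, we get $m_\pm\le C/4$. The second claim follows from (\ref{e2}) and (\ref{e3}).
\proofend

\subsection{Proof of the invariance theorem}\label{s23}
We interpret the left-hand side of (\ref{e6}), for positive integral values of $y$, as the degree of a map, and we compute this degree for a distant translate. The second step is the fan displacement idea of \cite{FS}. The description of limiting arguments by initial degenerations is as in \cite{NS}.

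Let $X\to V$ be a resolution of singularities which is an isomorphism over the smooth locus. We keep the notation $\Log$ and $\Arg$ for the induced maps on $X$. For a positive integer $p$, consider the semialgebraic map
$$\Psi_p:X\times X\to\T=\R^{2n}\times S,\qquad\Psi_p(z,z')=\big(\Log z-\Log z',\ p\Arg z+\Arg z'\big)\ .$$
The same formula defines $\Psi_p$ on $\T\times\T$. We give the source its complex orientation, and orient the target by $dx_1...dx_{2n}d\theta_1...d\theta_{2n}$. By (\ref{e1}), in the coordinates $(\Log z,\Log z')$ on $V^\circ\times V^\circ$, the Jacobian of $\Psi_p$ is
$$\det\begin{pmatrix}1&-1\\-pJ_z&-J_{z'}\end{pmatrix}=\det(pJ_z+J_{z'})\ .$$
Where it is nonzero, the local degree of $\Psi_p$ is therefore the sign of $W_p(J_z,J_{z'})$.

\smallskip

{\bf(1)} {\it The map $\Psi_p$ has a well defined degree $d(p)$.} Suppose that $\Psi_p$ is not proper over any neighborhood of a point $c\in\T$. By curve selection, there is an arc $(z(\tau),z'(\tau))$ in $V\times V$ which leaves every compact set and whose image tends to $c$. Write its two components in the form (\ref{e4}), with data $(w,\zeta)$ and $(w',\zeta')$. Since $\Log z-\Log z'$ is bounded, we have $w=w'\ne0$, and then $c=\Psi_p(\zeta,\zeta')$. Thus, $c$ belongs to the closure $E_p$ of the semialgebraic set
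$$\bigcup_{\sigma\in\Sigma,\ \sigma\ne0}\Psi_p(V_\sigma\times V_\sigma)\ .$$
For a nonzero integral vector $w\in\sigma$, the group $\R_{>0}\times S^1$ acts on $V_\sigma\times V_\sigma$ by
$$(z,z')\mapsto\big((\rho e^{i\varphi})^wz,\ (\rho e^{-ip\varphi})^wz'\big)\ .$$
The orbits are two-dimensional, and $\Psi_p$ is constant on them. Hence $\dim E_p\le4n-2$. So $\T\setminus E_p$ is connected and $\Psi_p$ is proper over it, which defines the degree $d(p)$.

Note that $\Psi_1(z,z')=z/\overline{z'}$. A generic fiber of this map has $\alpha(V)$ points, all of local degree $1$ by Lemma \ref{l2}(b). Thus, $d(1)=\alpha(V)$.

\smallskip

{\bf(2)} {\it We have $d(p)=p^nd(1)$.} The set
$$K=\bigcup_{\dim\sigma=n}\Arg V_\sigma\subset S$$
is a finite union of translated $n$-dimensional subtori. Choose a semialgebraic open neighborhood $U$ which deformation retracts onto $K$. Every closed form of degree $>n$ is exact on $U$.

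For $\sigma\ne0$, the $n$-dimensional fan $\Trop V_\sigma$ is invariant under translations by $\Span\sigma$. So the difference set $\Trop V_\sigma-\Trop V_\sigma$ has dimension $<2n$. Choose $w_0\in\Z^{2n}$ outside all these sets, and outside all proper subspaces of the form $\Span\sigma+\Span\sigma'$ with $\sigma,\sigma'\in\Sigma$. Put $B_\lambda=w_0\log\lambda+(0,1)^{2n}$. We claim that, for all sufficiently small $\lambda>0$,
\begin{itemize}
\item $B_\lambda$ is disjoint from $\Log V_\sigma-\Log V_\sigma$ for every $\sigma\ne0$;
\item if $z,z'\in V$ and $\Log z-\Log z'\in B_\lambda$, then $\Arg z,\Arg z'\in U$.
\end{itemize}
Indeed, if one of these statements failed for arbitrarily small $\lambda$, curve selection would give an arc of counterexamples $(\lambda(\tau),z(\tau),z'(\tau))$ with $\lambda(\tau)\to0$. The exponents in (\ref{e4}) would then satisfy $w-w'=mw_0$ with $m>0$. For the first statement, this is impossible, since $w,w'\in\Trop V_\sigma$. For the second, the cones of $\Sigma$ containing $w$ and $w'$ in their relative interiors together span $\R^{2n}$, so both have dimension $n$. Then $\Arg z(\tau)$ and $\Arg z'(\tau)$ tend to points of $K$, again a contradiction.

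Fix such a $\lambda$, and let $a\in B_\lambda$ be a regular value of $\Log z-\Log z'$ on $X\times X$. By the first statement, $\{a\}\times S$ is disjoint from all the sets $E_p$. So the fiber $D_a$ over $a$ is a closed oriented $2n$-manifold, which does not depend on $p$, and
$$(2\pi)^{2n}d(p)=\int_{D_a}\ \bigwedge_{j=1}^{2n}\big(p\,d\theta_j+d\theta'_j\big)\ .$$
Expand the product. By the second statement, a term with more than $n$ factors $d\theta_j$, or with more than $n$ factors $d\theta'_j$, is exact on $D_a$. All remaining terms have coefficient $\pm p^n$. Hence $d(p)=p^nd(1)=p^n\alpha(V)$.

\smallskip

{\bf(3)} For almost every $a$, almost every point of $\{a\}\times S$ is a regular value of $\Psi_p$, lies outside $E_p$, and has all its preimages in $V^\circ\times V^\circ$. The number of these preimages is bounded, since $\Psi_p$ is semialgebraic, and their signed number is $p^n\alpha(V)$.

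Apply the change of variables formula to the map $p\Arg z+\Arg z'$ on the manifold of pairs $(z,z')\in V^\circ\times V^\circ$ with $\Log z-\Log z'=a$, using the local coordinates $x=\Log z'$. We obtain the absolutely convergent integral
$$\int_{\R^{2n}}\ \sum_{z\in V(x+a)}\ \sum_{z'\in V(x)}\eps(z)\eps(z')\det(pJ_z+J_{z'})\ dx=(2\pi)^{2n}p^n\alpha(V)\ .$$
This is (\ref{e6}) for $t=p+p^{-1}$. Interpolation at $p=1,...,n+1$ gives (\ref{e6}) for all $t$.
\proofend

\section{On amoebas of threefolds in $(\C^*)^6$}
We now apply inequality (\ref{e7}) with $n=3$.

\smallskip

{\bf(1)} If $V$ is real and multiHarnack, then at least two of the three roots of each polynomial $P_{z,z'}$ are endpoints of $[-2,2]$. This leads to a sharp bound.

\begin{theorem}\label{t2}
Let $V\subset(\C^*)^6$ be a real multiHarnack threefold. Then
$$\int N^2dx\le8\pi^6\alpha(V)\qquad\text{and}\qquad\Vol\A(V)\ge\frac{\pi^6}{8}\,\alpha(V)\ .$$
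The second inequality is an equality if and only if $N=8$ almost everywhere on $\A(V)$.
\end{theorem}

{\bf Proof.} Complex conjugation preserves $V(x)$, and $J_{\overline z}=-J_z$. Let $z,z'\in V(x)$. By Lemma \ref{l2}(a),
$$P_{z,z}(t)=(2+t)^3,\qquad P_{z,\overline z}(t)=(2-t)^3\ .$$
If $z'\ne z,\overline z$, then Corollary \ref{c1} gives $P_{z,z'}(2)=0$ and $P_{z,z'}(-2)=P_{z,\overline{z'}}(2)=0$. Hence
\begin{equation}P_{z,z'}(t)=(4-t^2)(c\pm t)\label{e8}\end{equation}
for some $c\in\R$, and Lemma \ref{l2}(b) forces $c\ge2$. So $P_{z,z'}(0)\ge8$ in all cases.

Inequality (\ref{e7}) at $t=0$ now gives $8\int N^2dx\le64\pi^6\alpha(V)$. The volume bound follows from (\ref{e2}) and (\ref{e3}). If it is attained, then (\ref{e2}) is an equality. So $N$ is constant almost everywhere on $\A(V)$, and the constant is $8$ by (\ref{e3}). The converse also follows from (\ref{e3}).
\proofend

\begin{example}\label{ex1}
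{\rm (1) A product of three simple Harnack curves is real and multiHarnack, and it has $N=8$ almost everywhere on its amoeba. So the bound is attained with arbitrarily large $\alpha(V)$.

(2) Let $a_0,...,a_6$ be distinct real numbers, and let $u_0,...,u_6\in\C^*$. We call the $3$-plane defined by
\begin{equation}L=\big\{(u_0f(a_0),...,u_6f(a_6))\ :\ f\in\C[\xi],\ \deg f\le3\big\}\label{e9}\end{equation}
a {\it symmetric cube of a real line}. As observed in \cite{Ni}, the numbers $|f(a_j)|^2$ determine the sextic $f\overline f$. A generic $f$ is then determined, up to a scalar, by the choice of one root from each of three conjugate pairs. Thus, $N=8$ almost everywhere on the amoeba, and the volume is $\pi^6/8$.}
\end{example}

\begin{theorem}\label{t3}
Let $V\subset(\C^*)^6$ be a real $3$-plane in general position. Then $\Vol\A(V)\ge\pi^6/8$, and equality holds if and only if $V$ is a symmetric cube of a real line.
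\end{theorem}

\begin{corollary}\label{c3}
For every $n\ge3$, there is a nonempty open set of real $n$-planes in general position in $(\C^*)^{2n}$ whose amoebas have volume greater than $\pi^{2n}/2^n$. For $n=3$, this set can be taken dense.
\end{corollary}

{\bf Proof.} For a symmetric cube, the seven coordinate functions, viewed as points of $\PP(L^*)$, lie on a twisted cubic. Six points in general position determine a twisted cubic, so this condition fails on a dense open set. Theorem \ref{t3} then gives the case $n=3$.

For $n>3$, take the product of such a $3$-plane with $n-3$ copies of the line $z_1+z_2=1$, whose amoeba has area $\pi^2/2$ \cite{PR}. This is a real $n$-plane with amoeba of volume greater than $\pi^{2n}/2^n$. A regular preimage of a point $x$ survives a small variation of the plane, so the volume is lower semicontinuous by Fatou's lemma. Hence all nearby real planes in general position have the required property.
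\proofend

{\bf Proof of Theorem \ref{t3}.} In view of Lemma \ref{l1}, Theorem \ref{t2} and Example \ref{ex1}, it remains to show that $\Vol\A(V)=\pi^6/8$ implies (\ref{e9}).

In this case all estimates in the proof of Theorem \ref{t2} are equalities. So $c=2$ in (\ref{e8}) almost everywhere, and hence everywhere by continuity. Choose an open ball $B\subset\A(V)$ over which $V$ consists of eight regular sheets, and two sheets $z=z(x)$, $z'=z'(x)$ with $z'\ne z,\overline z$. Replacing $z'$ with $\overline{z'}$ if necessary, we can assume that
$$P_{z,z'}(t)=(2+t)^2(2-t)\quad\text{on}\ B\ .$$
Write $J=J_z$ and $J'=J_{z'}$. Then $1$ is an eigenvalue of $M=J^{-1}J'$ of algebraic multiplicity $4$.

Represent $z,z'$ by vectors of $L$ with $|z_j|=|z'_j|$ for all $j$, and put
$$s=z'/z,\qquad G=L\cap s^{-1}L\ .$$
We will use the following observation twice:

\smallskip
$(*)$ {\it $L$ contains no eigenvector of the multiplication by $s$.}

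\smallskip\noindent
Indeed, a nonzero vector of $L$ has at most three zero coordinates. So, for an eigenvector with eigenvalue $\lambda$, at least four of the $s_j$ would equal $\lambda$. Then $z'-\lambda z\in L$ would have four zero coordinates, and the two sheets would coincide.

By (\ref{e1}), we have $\Ker(M-1)=\Ker(J-J')\simeq\Lambda_z\cap\Lambda_{z'}\simeq G/\C z$. Hence $\dim G$ is $2$ or $3$.

\smallskip

{\it The case (i): $\dim G=3$ for some $x\in B$.} Put $L_k=\{u:u,su,...,s^ku\in L\}$. Since $G$ is a hyperplane in $L$, the space $L_{k+1}=\{u\in L_k:s^ku\in G\}$ has codimension at most one in $L_k$. So there is a nonzero vector $u\in L_3$. The vectors $u,su,s^2u,s^3u$ are linearly independent, since otherwise they would span an $s$-invariant subspace of $L$, contrary to $(*)$. Thus,
$$L=\big\{(u_0f(s_0),...,u_6f(s_6))\ :\ \deg f\le3\big\}\ .$$
By general position, the $u_j$ are nonzero and the $s_j$ are distinct. The $s_j$ lie on the unit circle, and a M\"obius transformation taking them to real numbers brings $L$ to the form (\ref{e9}).

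\smallskip

{\it The case (ii): $\dim G=2$ for all $x\in B$.} We show that this case does not occur. The identity $J(J-J')=-(J-J')J'$ implies that the kernel and the image of $J-J'$ are $J$-invariant. In particular, $\Ima(M-1)=\Ima(J-J')$. The eigenvalue $1$ of $M$ has geometric multiplicity $2$ and algebraic multiplicity $4$, so the kernel meets the image nontrivially. Since the kernel is a complex line for $J$, we get
\begin{equation}\Ker(J-J')\subset\Ima(J-J')\ .\label{e10}\end{equation}

The map $B\to S$, $x\mapsto\Arg z'(x)-\Arg z(x)$, has differential $J-J'$ of constant rank $4$. Fix $x\in B$, and let $F$ be the germ at $x$ of the fiber of this map. It is a smooth surface, and along it the image of the differential is a fixed four-dimensional subspace $H$. By (\ref{e10}), $F\subset x+H$.

On the other hand, $s$ is constant along $F$ up to a scalar, so $z(F)$ is an open part of the projective line $\PP(G)$. Let $m$ be the number of distinct zeros of the seven coordinates on this line. For distinct $\xi_k$, the functions $\log|\xi-\xi_k|$ and $1$ are linearly independent on any open subset of $\C$. So the affine span of $F=\Log z(F)$ has dimension $m-1$, and hence $m\le5$.

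Since $L$ is real and $s\overline{z'}=\overline z$, the vectors $z,\overline{z'}$ form a basis of $G$. Thus, for every $x\in B$, the seven numbers $\mu_j=\overline{z'_j}/z_j$ take at most five values. Suppose that three of them equal $\mu$. Then $u=\overline{z'}-\mu z\in G$ has three zero coordinates. The vector $su\in L$ has the same zeros, so it is proportional to $u$, contrary to $(*)$. Therefore, for every $x\in B$, there are two disjoint pairs of equal numbers $\mu_j$. To get a contradiction, it suffices to show that the points $x$ with, say, $\mu_0=\mu_1$ and $\mu_2=\mu_3$ form a set of dimension at most $5$.

Let $l_0,...,l_6$ be the coordinate functions, regarded as vectors in the space $\R^4$ of real linear forms on $L$. Consider the quadratic form
$$Q(l)=|l(z)|^2-|l(z')|^2,\qquad l\in\R^4\ .$$
It is nonzero, because $z'$ is proportional to neither $z$ nor $\overline z$. It vanishes at all $l_j$ and, by our assumption, on the complementary planes $\Span\{l_0,l_1\}$ and $\Span\{l_2,l_3\}$. So $Q$ is given by a bilinear pairing between these planes. By general position, the conditions $Q(l_4)=Q(l_5)=0$ are independent, and hence $Q$ lies in a fixed two-dimensional space.

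If the pairing had rank one, then $Q$ would be a product of two linear forms, and it could vanish at no more than six of the $l_j$. So $Q$ is nondegenerate, and $l\mapsto(l(z),l(z'))$ is an isometry of $(\R^4,Q)$ onto $\R^{2,2}$. For fixed $Q$, such isometries form a six-dimensional manifold. The pairs of vectors $(z,z')$ in question therefore form a set of dimension at most $2+6$. Multiplying $z$ and $z'$ by complex numbers of the same absolute value does not change $x$. Thus, $x$ lies in a set of dimension at most $8-3=5$, as required.
\proofend

{\bf(2)} Without the reality assumption, only one root of $P_{z,z'}$ is known, and we obtain a weaker estimate.

\begin{proposition}\label{p1}
Every multiHarnack threefold $V\subset(\C^*)^6$ satisfies
$$\Vol\A(V)\ge\frac{\pi^6}{8+4\sqrt3}\,\alpha(V)\ .$$
\end{proposition}

{\bf Proof.} The proper map $\Log|_V$ is not surjective, so it has degree zero. Hence, for almost every $x$, exactly half of the ordered pairs in $V(x)$ have $\eps(z)\eps(z')=-1$. By Corollary \ref{c1}, the polynomial $F_-$ from the proof of Corollary \ref{c2} has the form $\pi^6\alpha(V)(2-t)g(t)$, where $g$ is a quadratic polynomial with leading coefficient
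$$m=\frac{1}{2\pi^6\alpha(V)}\int N^2dx>0\ .$$
Subtracting the terms with $z=z'$ from (\ref{e7}), we get
$$0\le g(t)\le\frac{64-(t+2)^3}{2-t}=t^2+8t+28,\qquad-2\le t<2\ .$$
So $g(-2)\le16$ and $g(2)\le48$.

Let $t_0$ be the minimum point of $g$. If $|t_0|\le2$, then $g(t)\ge m(t-t_0)^2$. Otherwise, $|g(2)-g(-2)|=8m|t_0|\ge16m$. In both cases,
$$4\sqrt m\le\sqrt{g(-2)}+\sqrt{g(2)}\le4+4\sqrt3\ .$$
Thus, $2m\le8+4\sqrt3$, and the claim follows from (\ref{e2}) and (\ref{e3}).
\proofend

\begin{remark}\label{r1}
{\rm The proof of Theorem \ref{t2} gives $\Vol\A(V)\ge\pi^{2n}\alpha(V)/2^n$ for any multiHarnack variety on which $P_{z,z'}(0)\ge2^n$ for all pairs $z,z'\in V(x)$. By Lemma \ref{l2}(b), this holds whenever at most one root of $P_{z,z'}$ differs from $\pm2$. With two such roots, linear algebra alone is not enough: anticommuting complex structures on $\R^4$ have $P_{J,J'}(t)=t^2$. We do not know whether $\pi^{2n}/2^n$ is the minimal volume among all $n$-planes in general position for $n\ge3$.}
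\end{remark}

\begin{thebibliography}{99}
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy. {\it Real algebraic geometry}. Springer, Berlin, 1998.
\bibitem{FS} W. Fulton and B. Sturmfels. Intersection theory on toric varieties. {\it Topology} {\bf36} (1997), no. 2, 335--353.
\bibitem{MS} D. Maclagan and B. Sturmfels. {\it Introduction to tropical geometry}. Graduate Studies in Math. {\bf161}, Amer. Math. Soc., Providence, 2015.
\bibitem{MN} F. Madani and M. Nisse. On the volume of complex amoebas. {\it Proc. Amer. Math. Soc.} {\bf141} (2013), no. 4, 1113--1123.
\bibitem{Mi} G. Mikhalkin. Amoebas of half-dimensional varieties. In: {\it Analysis meets geometry}, Trends in Math., Birkh\"auser, Cham, 2017; arXiv:1412.4658.
\bibitem{MR} G. Mikhalkin and H. Rullg{\aa}rd. Amoebas of maximal area. {\it Int. Math. Res. Not.} {\bf2001}, no. 9, 441--451.
\bibitem{Ni} M. Nisse. {\it The topology of the amoeba map and maximal volume}. Preprint at arXiv:2611.02496.
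\bibitem{NP} M. Nisse and M. Passare. Amoebas and coamoebas of linear spaces. In: {\it Analysis meets geometry}, Trends in Math., Birkh\"auser, Cham, 2017.
\bibitem{NS} M. Nisse and F. Sottile. The phase limit set of a variety. {\it Algebra Number Theory} {\bf7} (2013), no. 2, 339--352.
\bibitem{PR} M. Passare and H. Rullg{\aa}rd. Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope. {\it Duke Math. J.} {\bf121} (2004), no. 3, 481--507.
\end{thebibliography}
\end{document}
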